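\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\s}{\mathbf s}
\newcommand{\z}{\mathbf z}
\newcommand{\y}{\mathbf y}
\newcommand{\m}{\mathbf m}
\newcommand{\bb}{\mathbf b}

\begin{document}

\title[$p$-curvature of periodic pencils via Liouville's theorem]{The spectrum of the $p$-curvature of a periodic pencil via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nabla(\s)=d-\sum_{i,j}s_jB_{ij}dx_i$ be a periodic pencil of flat connections in characteristic $p$. Etingof and Varchenko proved that its $p$-curvature operators have the same joint spectrum as the matrices $\sum_j(s_j-s_j^p)B_{ij}^{(1)}$. We give a simpler proof. Namely, the characteristic polynomials of these two tuples are values of one regular function on a connected projective curve, so they are equal. The same argument applies to mixed-periodic pencils.
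\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The {\bf $p$-curvature} of a flat connection in characteristic $p$ is formed by the $p$-th powers of its covariant derivatives. Its spectrum carries much information. For instance, by a theorem of Katz \cite{K}, a connection over $\overline{\mathbb Q}$ whose reductions have nilpotent $p$-curvature for almost all $p$ has regular singularities. But explicit formulas for this spectrum are rare.

Etingof and Varchenko found such a formula for {\bf periodic pencils}, a class which contains the Knizhnik-Zamolodchikov (KZ), Casimir and Dunkl connections and many equivariant quantum connections \cite{EV1}. Namely, by the main theorem of \cite{EV2} (Theorem 3.3 there), the $p$-curvature operators $C_i(\s)$ of a periodic pencil $d-\sum_{i,j}s_jB_{ij}dx_i$ are isospectral to
$$
C_i^*(\s):=\sum_{j=1}^n(s_j-s_j^p)B_{ij}^{(1)},
$$
where $B_{ij}^{(1)}$ is the Frobenius twist of $B_{ij}$. The purpose of this note is to give a simpler proof of this theorem, in full generality (Theorem \ref{main}).

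The proof in \cite{EV2} works with the individual coefficients of the characteristic polynomial. It rewrites each of them as a polynomial in the variables $s_j-s_j^p$, bounds the degree of the new polynomial, determines its leading form, and shows by counting the order of vanishing at $0$ that there are no other terms. We replace these four steps by one application of Liouville's theorem. Namely, we deform $\partial_i$ to $h\partial_i$, and move the parameters so that the quantities $h^{p-1}s_j-s_j^p$ stay fixed. The spectrum of the $p$-curvature has no poles on the projective curve traced out in this way, so it is constant. At $h=1$ it is the spectrum we want. At $h=0$ the derivatives disappear, and we read off the answer.

The properties of the $p$-curvature that we use (periodicity, vanishing at $\s=0$, and the value at $h=0$) are those isolated in \cite{EV2}. For one parameter our argument is a reformulation of the comparison of $s=0$ with $s=\infty$ made in \cite{EV2}, Section 5, which is the closest earlier work. The new ingredient is the curve, which treats any number of parameters in the same way. The use of the $p$-curvature of $h$-connections to interpolate between connections and Higgs fields is well known, see Laszlo and Pauly \cite{LP}.

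For special families there are other approaches to the spectrum. They use the Gauss-Manin realization of KZ connections \cite{VV}, quantum difference equations of Nakajima varieties at roots of unity \cite{KS}, or integral representations \cite{TV}. As far as we know, the only previous proof for an arbitrary periodic pencil is that of \cite{EV2}.

The note is organized as follows.

Section 2 fixes notation and collects the standard facts we need.

Section 3 contains the proof of the theorem, followed by its extension to mixed-periodic pencils. No result of \cite{EV1,EV2} is assumed.

\section{Preliminaries}

Let $\kk$ be an algebraically closed field of characteristic $p>0$, and let $X$ be a smooth irreducible variety over $\kk$. Our statements are local on $X$, so we take $X$ to be affine, with local coordinates $x_1,\dots,x_r$ defined everywhere, and put $\partial_i:=\partial/\partial x_i$. The {\bf Frobenius twist} $M^{(1)}$ of a matrix $M$ is obtained by raising its entries to the power $p$.

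\subsection{Isospectrality}\label{iso}
For a tuple $L=(L_1,\dots,L_r)$ of $N\times N$ matrices, define its {\bf characteristic polynomial}
$$
\chi(L):=\det(t-u_1L_1-\dots-u_rL_r),
$$
where $t,u_1,\dots,u_r$ are variables. Commuting matrices over an algebraically closed field are triangular in a common basis. So for them $\chi(L)=\prod_{\ell=1}^N(t-\sum_iu_i\lambda_{i\ell})$, where $(\lambda_{1\ell},\dots,\lambda_{r\ell})$ are the joint eigenvalues. By unique factorization, two commuting tuples are {\bf isospectral} (have the same joint eigenvalues with multiplicities) if and only if they have the same $\chi$. The triangular form also shows that for a commuting tuple
\begin{equation}\label{twist}
\chi(L_1^p,\dots,L_r^p)=\chi(L_1^{(1)},\dots,L_r^{(1)}),
\end{equation}
since both tuples have joint eigenvalues $(\lambda_{1\ell}^p,\dots,\lambda_{r\ell}^p)$. The spectrum is called {\bf simple} if the $N$ joint eigenvalues are distinct. In this case the tuple is diagonal in a common basis.

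\subsection{Liouville's theorem}

\begin{lemma}\label{liouville}
If $\Gamma\subset\PP^{n+1}$ is defined by $n$ homogeneous equations and meets some hyperplane in a single point $P$, then every regular function on $\Gamma$ is constant.
\end{lemma}

\begin{proof}
Every irreducible component of $\Gamma$ has dimension $\ge1$, so it meets the hyperplane (\cite{H}, Theorem I.7.2) and thus contains $P$. A regular function on an irreducible projective variety is constant (\cite{H}, Theorem I.3.4(a)).
\end{proof}

\subsection{Periodic pencils and their $p$-curvature}

\begin{definition}[\cite{EV1}]
A {\bf pencil of flat connections} $\nabla(\s)$, $\s=(s_1,\dots,s_n)$, is a collection of operators
$$
\nabla_i(\s)=\partial_i-B_i(\s),\qquad B_i(\s)=\sum_{j=1}^ns_jB_{ij},\qquad B_{ij}\in{\rm Mat}_N(\kk[X]),
$$
$1\le i\le r$, which commute for every $\s$. A {\bf shift operator} for $s_j$ is a matrix $A_j\in GL_N(\kk(\s)[X])$ such that $\nabla_i(\s+\mathbf e_j)A_j=A_j\nabla_i(\s)$ for all $i$, where $\mathbf e_j$ is the $j$-th basis vector of $\kk^n$. The pencil is {\bf periodic} if every $s_j$ has a shift operator.
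\end{definition}

The terms quadratic in $\s$ in $[\nabla_i(\s),\nabla_l(\s)]=0$ show that $B_1(\s),\dots,B_r(\s)$ commute. The {\bf $p$-curvature} is the tuple $C(\s)$ of commuting operators $C_i(\s):=\nabla_i(\s)^p$. They are $\kk[X]$-linear (\cite{K}, Section 5), so they are matrices with entries in $\kk[X][\s]$. Their homogenizations
$$
\widehat C_i(h,\s):=(h\partial_i-B_i(\s))^p
$$
are thus matrices of forms of degree $p$ in $(h,\s)$. Clearly
\begin{equation}\label{values}
\widehat C_i(1,\s)=C_i(\s),\qquad \widehat C_i(0,\s)=B_i(-\s)^p,\qquad C_i(0)=\partial_i^p=0.
\end{equation}
A shift operator $A_j$ conjugates $C(\s)$ into $C(\s+\mathbf e_j)$. So for a periodic pencil
\begin{equation}\label{period}
\chi(C(\s+\m))=\chi(C(\s)),\qquad \m\in\FF_p^n.
\end{equation}
This is an identity of polynomials, hence it holds for all $\s\in\kk^n$, even at the poles of $A_j^{\pm1}$.

\section{The spectrum of the $p$-curvature}

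\subsection{Periodic pencils}

\begin{theorem}[Etingof-Varchenko]\label{main}
Let $\nabla$ be a periodic pencil, let $\s\in\kk^n$, and put $C_i^*(\s):=\sum_j(s_j-s_j^p)B_{ij}^{(1)}$.

(i) The commuting tuples $C(\s)$ and $C^*(\s)$ are isospectral at every point of $X$.

(ii) If $\s\in\FF_p^n$, then all $C_i(\s)$ are nilpotent.

(iii) If $C^*(\s)$ has simple spectrum at generic points of $X$, then $C(\s)$ and $C^*(\s)$ are conjugate, both at these points and over $\kk(X)$.
\end{theorem}

\begin{proof}
(i) Evaluate all matrices at a fixed point of $X$. Choose $\bb\in\kk^n$ with $b_j^p=s_j-s_j^p$, so that $C_i^*(\s)=B_i(\bb)^{(1)}$. In the space $\PP^{n+1}$ with coordinates $(h:\z:w)$, consider the curve
\begin{equation}\label{curve}
\Gamma:\qquad h^{p-1}z_j-z_j^p=b_j^pw^p,\qquad 1\le j\le n,
\end{equation}
and on its open subset $w\ne0$ the regular function
$$
R:=\widehat C(h,\z)/w^p.
$$
The curve contains the point $(1:\s:1)$, where $R=C(\s)$. It meets the hyperplane $h=0$ only at $(0:-\bb:1)$, where $R_i=B_i(\bb)^p$ by \eqref{values}, and hence $\chi(R)=\chi(C^*(\s))$ by \eqref{twist}. So by Lemma \ref{liouville} it is enough to show that $\chi(R)$ extends regularly to the points of $\Gamma$ with $w=0$.

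These points are $(1:\m:0)$, $\m\in\FF_p^n$. Near such a point put $h=1$ and $\y:=\z-\m$. Equations \eqref{curve} become $y_j-y_j^p=b_j^pw^p$, so the functions
$$
\frac{y_j}{w^p}=\frac{b_j^p}{1-y_j^{p-1}}
$$
are regular at this point. Since $C(\y)$ has no constant term, $C(\y)/w^p$ is regular there as well. By \eqref{period}, it has the same characteristic polynomial as $R=C(\z)/w^p$. This proves (i).

(ii) In this case $C^*(\s)=0$, so by (i) all eigenvalues of $C_i(\s)$ vanish.

(iii) Isospectral tuples with simple spectrum are conjugate to the same diagonal tuple. This applies at the given points. It also applies over $\overline{\kk(X)}$, since by (i) the two characteristic polynomials coincide over $\kk(X)$, and by assumption their discriminant in $t$ is nonzero. The equations $gC_i(\s)=C_i^*(\s)g$ are linear over the infinite field $\kk(X)$ and have an invertible solution over its algebraic closure, so they have one over $\kk(X)$.
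\end{proof}

\begin{example}
The choice of $\Gamma$ is explained by the pencil $d-s\,dx/x$ on $\mathbb A^1\setminus 0$, with shift operator $x$. Here $\widehat C(h,z)=(h^{p-1}z-z^p)/x^p$. So $\Gamma$ is a level curve of $\widehat C/w^p$, and $R=(s-s^p)/x^p$ is itself constant.
\end{example}

\subsection{Mixed-periodic pencils}
The same proof works when only some of the parameters have shift operators. Write $\s=(\s',\s'')$, where $\s'=(s_1,\dots,s_{n_1})$.

\begin{theorem}\label{mixed}
Let $\nabla$ be a pencil with shift operators for $s_1,\dots,s_{n_1}$, and assume that the polynomials $C_i(0,\s'')$ have no terms of degree $<p$ in $\s''$. Then the conclusions of Theorem \ref{main} hold with
$$
C_i^*(\s):=\sum_{j\le n_1}(s_j-s_j^p)B_{ij}^{(1)}-\sum_{j>n_1}s_j^pB_{ij}^{(1)},
$$
and with $\FF_p^{n_1}\times\{0\}$ in place of $\FF_p^n$ in (ii).
\end{theorem}

\begin{proof}
For $j>n_1$, take $b_j:=-s_j$ and replace the $j$-th equation in \eqref{curve} by $z_j=s_jw$. As before, $C_i^*(\s)=B_i(\bb)^{(1)}$, and $\Gamma$ contains $(1:\s:1)$ and meets $h=0$ only at $(0:-\bb:1)$. The points with $w=0$ are now $(1:\m:0)$ with $\m\in\FF_p^{n_1}\times\{0\}$, and \eqref{period} holds for these $\m$. Every monomial of $C(\y)$ either contains some $y_j$ with $j\le n_1$, or has degree $\ge p$ in the variables $y_j=s_jw$, $j>n_1$. In both cases its quotient by $w^p$ is regular at $(1:\m:0)$. The rest of the proof is unchanged.
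\end{proof}

\begin{remark}
Theorem \ref{mixed} contains the mixed-periodic theorem of \cite{EV2} (Theorem 3.8 there). Indeed, restricting the hypotheses of that theorem to $\s'=0$ gives matrices $a_j(\s'')$, $j>n_1$, regular at $\s''=0$, such that $\partial_{s_j}-a_j$ commutes with $\nabla_i(0,\s'')$. Then, as in \cite{EV2}, Lemma 3.7, we have
$$
\partial_{s_j}C_i(0,\s'')=[a_j,C_i(0,\s'')].
$$
So if $C_i(0,\s'')\ne0$, its lowest homogeneous component is killed by all $\partial_{s_j}$, $j>n_1$. The degree of this component is therefore divisible by $p$. It is positive by \eqref{values}, hence at least $p$.
\end{remark}

\end{document}
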